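\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\Dt}{\mathfrak D_\tau}
\newcommand{\Otr}{\Omega^{\mathrm{tr}}}
\newcommand{\Mid}{\mathrm M_{\mathrm{id}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

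\numberwithin{equation}{section}

\begin{document}

\title[The Weyl--Titchmarsh--Kodaira Expansion]{A Short Proof of the Weyl--Titchmarsh--Kodaira Expansion for Sturm--Liouville Operators with Distributional Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the expansion theorem of Eckhardt, Gesztesy, Nichols, and Teschl for self-adjoint realizations of
\[
\tau f=\frac1r\Big(-\big(p[f'+sf]\big)'+sp[f'+sf]+qf\Big)
\]
on an arbitrary interval, with $1/p$, $q$, $r$, $s$ real and locally integrable and $r>0$. The theorem says that the singular Weyl--Titchmarsh--Kodaira function is analytic on the resolvent set, that Stieltjes inversion turns it into a measure, and that the associated eigenfunction transform is unitary and diagonalizes the operator.

One argument gives both the scalar and the $2\times2$ matrix version. It rests on variation of constants, the spectral theorem, and Stieltjes inversion for finite measures. Weyl's alternative, deficiency indices, a prior construction of Weyl solutions, and the theory of Nevanlinna--Herglotz functions are not needed. We then recover the description of the spectral types and Kac's theorem on spectral multiplicity.
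\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

The aim of this paper is to simplify the proof of the central result of Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT} on the differential expression
\begin{equation}\label{1.1}
\tau f=\frac1r\Big(-\big(f^{[1]}\big)'+sf^{[1]}+qf\Big),\qquad f^{[1]}=p[f'+sf],
\end{equation}
on an interval $(a,b)\subseteq\R$. Both endpoints may be singular, $p$ may change sign, and the coefficient $s$ accommodates distributional potentials (cf.\ \cite{SS99}, \cite{We87}).

Let $S$ be a self-adjoint realization of $\tau$ in $L^2((a,b);r\,dx)$ with separated boundary conditions. Let $\theta_z,\phi_z$ be a real entire fundamental system of $\tau u=zu$ with Wronskian one, such that $\phi_z$ lies in $\dom(S)$ near $a$. The result in question, \cite[Theorem 8.2, Lemmas 9.1, 9.2, and Theorem 9.3]{EGNT}, has three parts. First, the coefficient $m(z)$ for which $\theta_z+m(z)\phi_z$ lies in $\dom(S)$ near $b$ is analytic on the resolvent set, with $m(\ol z)=\ol{m(z)}$. Second, although $m$ need not be a Nevanlinna--Herglotz function,
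\begin{equation}\label{1.2}
\mu((\lambda_1,\lambda_2])=\lim_{\delta\downarrow0}\lim_{\eps\downarrow0}\frac1\pi
\int_{\lambda_1+\delta}^{\lambda_2+\delta}\im m(\lambda+\I\eps)\,d\lambda
\end{equation}
defines a measure. Third, the transform $\hat f(\lambda)=\int_a^b\phi_\lambda f\,r\,dx$ extends to a unitary map onto $L^2(\R;d\mu)$ which turns $S$ into multiplication by $\lambda$. Without the assumption on $\phi_z$ there is a $2\times2$ matrix version \cite[Lemma 10.1 and Theorem 10.2]{EGNT}. We prove all of this, under the same hypotheses, in Theorems \ref{t3.1} and \ref{t4.3}.

Scalar expansions at a singular endpoint go back to Kodaira \cite{Ko49} and Kac \cite{Ka67}. They were taken up again by Gesztesy and Zinchenko \cite{GZ06}, who evaluate Stone's formula, as Hinton and Schneider \cite{HS98} had done earlier. The simplest proof known to us is that of Kostenko, Sakhnovich, and Teschl \cite[Sects.\ 2, 3]{KST12}, written for Schr\"odinger operators. It takes the Weyl solutions and the Green's function from the classical theory and deduces
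\begin{equation}\label{1.3}
\spr{(S-z)^{-1}f}{f}=m(z)\hat f(z)\ol{\hat f(\ol z)}+\text{an entire function}
\end{equation}
for compactly supported $f$. It then passes to the real axis in weighted integrals, using boundary estimates for Borel transforms, and treats the real zeros of $\hat f$ by a separate argument with eigenfunctions. Finally, it establishes isometry, intertwining, and surjectivity one after another. In \cite{EGNT}, Sections 3--7 develop the classical theory for \eqref{1.1}, and the scalar case then follows \cite{KST12}. The matrix case receives a second proof, based on the Nevanlinna--Herglotz representation, the computation in \cite{GZ06}, and the Stone--Weierstrass theorem. Fulton, Langer, and Luger \cite{FLL12} take another route to a scalar spectral measure. They quote Krein's theorem on directing functionals \cite{Kr48}, which contains the expansion, and do not derive \eqref{1.2}.

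Our proof also turns on \eqref{1.3}, but it removes most of the work before and after that identity.

$(i)$ \emph{The identity comes first and produces $m$.} Variation of constants gives an entire right inverse $K_z$ of $\tau-z$. The form of $(S-z)^{-1}-K_z$ factors through a one-dimensional space, and $m(z)$ is its coefficient. The Weyl solution is a by-product, and nothing from \cite[Sects.\ 3--7]{EGNT} is required.

$(ii)$ \emph{The identity is read modulo analytic functions.} Multiplying a Cauchy transform by an analytic function multiplies its measure by that function, up to an analytic error. This one-line fact replaces the weighted limits and the boundary estimates, and the zeros of $\hat f$ play no role.

$(iii)$ \emph{One equality of scalar products finishes the proof.} If $E$ is the spectral measure of $S$, the vectors $E(\Delta)f$ and $\chi_\Delta\hat f$ have the same scalar products. This gives unitarity and diagonalization together.

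These steps work unchanged when $\hat f$ has two components, so the matrix case needs no proof of its own.

Several ingredients are borrowed. Identity \eqref{1.3} and the device of solving it locally for $m$ are from \cite{GZ06} and \cite[Sect.\ 3]{KST12}. The difference quotient behind $(ii)$ occurs in the proof of \cite[Theorem 4.1]{KST12}, where it is applied after the expansion is known; we use it to obtain the expansion. Calculating modulo analytic functions is the viewpoint of Sato's hyperfunctions \cite{Sa59}, although none of their theory is used. The fact that $\hat f(z)=0$ implies $f\in\ran(S-z)$, on which $(i)$ rests, is one half of Krein's directing property. Representing a resolvent by means of a characteristic matrix is classical and is associated with Kodaira and \v Straus; see \cite{Ko49}, \cite{Mo09}, and, for distributional coefficients, \cite{GW20}.

Section \ref{s2} fixes the setting and introduces $K_z$. Step $(i)$ is carried out in Section \ref{s3}, and steps $(ii)$ and $(iii)$ in Section \ref{s4}, which completes the proof. In Section \ref{s5} we derive the consequences for spectral types and multiplicity \cite[Corollaries 9.4, 10.5, and Theorem 10.7]{EGNT}. The other results of \cite{EGNT} are not reconsidered here.

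As for notation, $\spr{\cdot}{\cdot}$ is the scalar product of $L^2_r=L^2((a,b);r\,dx)$, linear in the first entry, and $L^2_c$ is the subspace of functions with compact support in $(a,b)$. We also write $\spr fg=\int_a^bf\ol g\,r\,dx$ if one function is continuous and the other is in $L^2_c$. We put $R_z=(S-z)^{-1}$ for $z$ in the resolvent set $\rho(S)$, and $E_{f,g}(\Delta)=\spr{E(\Delta)f}{g}$. Vectors in $\C^d$ are columns, $A^\top$ and $A^*$ are the transpose and the adjoint of a matrix $A$, and $\im A=(A-A^*)/(2\I)$.

\section{Sturm--Liouville Equations and Operators}\label{s2}

This section collects the definitions and the elementary facts that we need about the differential equation.

\begin{hypothesis}\label{h2.1}
Let $-\infty\le a<b\le\infty$. The functions $p,q,r,s\colon(a,b)\to\R$ are measurable, $p\ne0$ and $r>0$ a.e., and $1/p,\,q,\,r,\,s\in L^1_\loc((a,b);dx)$.
\end{hypothesis}

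The expression \eqref{1.1} acts on the set $\Dt$ of all $u$ such that $u$ and $u^{[1]}$ are locally absolutely continuous. The Wronskian is $W(u,v)=uv^{[1]}-u^{[1]}v$. The equation $\tau u=zu$ is the linear system
\[
u'=-su+p^{-1}u^{[1]},\qquad \big(u^{[1]}\big)'=(q-zr)u+su^{[1]}
\]
with locally integrable coefficients. By Picard iteration (see \cite[Ch.\ 1]{Ze05}), its initial value problems are uniquely solvable, and for fixed initial data the solution is continuous in $(z,x)$ and entire in $z$.

A \emph{self-adjoint realization of $\tau$ with separated boundary conditions} is a self-adjoint operator $S$ in $L^2_r$ which acts as $\tau$ on a domain of the following kind. A function $u\in\Dt$ \emph{lies in $\dom(S)$ near $a$} if $u,\tau u\in L^2((a,c);r\,dx)$ for all $c\in(a,b)$ and $u$ satisfies the boundary condition at $a$. That condition is either void or reads $\lim_{x\downarrow a}W(u,v)(x)=0$ with a fixed $v\in\Dt$. The definition at $b$ is analogous, and $\dom(S)$ consists of the functions which qualify at both endpoints. This covers all operators in \cite[Sects.\ 8--10]{EGNT}.

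We need not know which conditions make $S$ self-adjoint. We only use that lying in $\dom(S)$ near an endpoint is a linear condition which, as long as $\tau u$ is locally in $L^2_r$, involves only the values of $u$ near that endpoint.

The following assumptions are in force from now on.

\begin{hypothesis}\label{h2.2}
In addition to Hypothesis \ref{h2.1}, let $S$ be a self-adjoint realization of $\tau$ with separated boundary conditions. Let $\theta_z,\phi_z$, $z\in\C$, solve $\tau u=zu$ with $W(\theta_z,\phi_z)=1$, and let $\theta_z(x)$, $\phi_z(x)$ be entire in $z$ and real for real $z$. We consider two cases.

\emph{Scalar case:} $d=1$, $\Phi_z=\phi_z$, and $\phi_z$ lies in $\dom(S)$ near $a$ for all $z$.

\emph{Matrix case:} $d=2$ and $\Phi_z=(\theta_z,\phi_z)^\top$.
\end{hypothesis}

The matrix case is always available, since one can prescribe real initial values at an interior point. In either case $\theta_z(x)$ and $\phi_z(x)$ are continuous in $(z,x)$. Indeed, near any $z_0$, Cramer's rule applied to their values at two suitable points shows that they have analytic coefficients with respect to a fundamental system with fixed initial data.

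For $f\in L^2_c$ and $z\in\C$ we define
\begin{align}
\hat f(z)&=\int_a^b\Phi_zf\,r\,dx\in\C^d,\label{2.1}\\
K_zf(x)&=\theta_z(x)\int_a^x\phi_zf\,r\,dy+\phi_z(x)\int_x^b\theta_zf\,r\,dy.\label{2.2}
\end{align}
The function $\hat f$ is entire.

\begin{lemma}\label{l2.3}
Let $f,g\in L^2_c$.

$(i)$ One has $K_zf\in\Dt$ and $(\tau-z)K_zf=f$. If $\hat f(z)=0$, then $K_zf\in\dom(S)$.

$(ii)$ The function $z\mapsto\spr{K_zf}{g}$ is entire, and $\spr{K_zf}{g}=\spr{f}{K_{\ol z}g}$.

$(iii)$ For each $z_0\in\C$ there are real-valued $h_1,\dots,h_d\in L^2_c$ such that the real entire $d\times d$ matrix function $H=(\hat h_1,\dots,\hat h_d)$ is invertible at $z_0$, and hence near $z_0$.
\end{lemma}

\begin{proof}
$(i)$ On differentiating \eqref{2.2}, the two terms coming from the integrals cancel. Thus
\[
(K_zf)^{[1]}(x)=\theta_z^{[1]}(x)\int_a^x\phi_zf\,r\,dy+\phi_z^{[1]}(x)\int_x^b\theta_zf\,r\,dy.
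\]
In the derivative of this expression, the corresponding terms add up to $-W(\theta_z,\phi_z)fr=-fr$. Hence $(\tau-z)K_zf=f$. If $\hat f(z)=0$, then $K_zf$ vanishes near $b$, and near $a$ it is a multiple of $\phi_z$ (for $d=1$) or zero (for $d=2$). So $K_zf\in\dom(S)$.

$(ii)$ The kernel $\theta_z(\max\{x,y\})\,\phi_z(\min\{x,y\})$ of $K_z$ is jointly continuous, real entire in $z$, and symmetric in $x,y$.

$(iii)$ Suppose the vectors $\hat h(z_0)$ with real $h\in L^2_c$ do not span $\C^d$. Then there is a nonzero $c\in\C^d$ with $\int_a^bc^\top\Phi_{z_0}h\,r\,dx=0$ for all such $h$. This forces $c^\top\Phi_{z_0}=0$, contrary to $W(\theta_{z_0},\phi_{z_0})=1$.
\end{proof}

\section{The Resolvent and the $m$-Function}\label{s3}

We now obtain the Weyl--Titchmarsh--Kodaira function by comparing $R_z$ with $K_z$.

\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.2}.

$(i)$ For each $z\in\rho(S)$ there is a unique $d\times d$ matrix $M(z)$ such that
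\begin{equation}\label{3.1}
\spr{R_zf}{g}=\hat g(\ol z)^*M(z)\hat f(z)+\spr{K_zf}{g},\qquad f,g\in L^2_c.
\end{equation}
The function $M$ is analytic on $\rho(S)$, and $M(\ol z)=M(z)^*$.

$(ii)$ In the scalar case, $m(z)=M(z)$ is the unique number for which $\theta_z+m(z)\phi_z$ lies in $\dom(S)$ near $b$.

$(iii)$ In the matrix case, let $z\in\rho(S)$ and suppose that $\psi_-=\theta_z-m_-\phi_z$ and $\psi_+=\theta_z+m_+\phi_z$ lie in $\dom(S)$ near $a$ and $b$, respectively. Then
\begin{equation}\label{3.2}
M(z)=\frac1{m_++m_-}\begin{pmatrix}-1&-m_+\\-m_+&m_+m_-\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
$(i)$ Consider the sesquilinear form
\[
B_z(f,g)=\spr{(R_z-K_z)f}{g}=\spr{f}{(R_{\ol z}-K_{\ol z})g},\qquad f,g\in L^2_c.
\]
By Lemma \ref{l2.3}\,$(i)$, the first expression vanishes if $\hat f(z)=0$, and the second vanishes if $\hat g(\ol z)=0$. Hence $B_z(f,g)$ depends only on the vectors $\hat f(z)$ and $\hat g(\ol z)$. These range over all of $\C^d$ by Lemma \ref{l2.3}\,$(iii)$, so \eqref{3.1} holds with a unique matrix $M(z)$. The relation $B_{\ol z}(g,f)=\ol{B_z(f,g)}$ gives $M(\ol z)=M(z)^*$. Inserting the functions of Lemma \ref{l2.3}\,$(iii)$ into \eqref{3.1}, we find
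\begin{equation}\label{3.3}
M(z)=\big(H(z)^\top\big)^{-1}\Big(\spr{R_zh_k}{h_j}-\spr{K_zh_k}{h_j}\Big)_{j,k=1}^d\,H(z)^{-1}
\end{equation}
at all points of $\rho(S)$ where $H$ is invertible. Thus $M$ is analytic.

Since $\hat g(\ol z)^*=\int_a^b\Phi_z^\top\ol g\,r\,dx$, identity \eqref{3.1} is equivalent to
\begin{equation}\label{3.4}
R_zf=K_zf+\Phi_z^\top M(z)\hat f(z),\qquad f\in L^2_c.
\end{equation}

$(ii)$ Choose $f$ with $\hat f(z)=1$. By \eqref{3.4}, the function $R_zf\in\dom(S)$ equals $\theta_z+m(z)\phi_z$ near $b$. If a second number had the stated property, then $\phi_z$ would be an eigenfunction of $S$, which is impossible for $z\in\rho(S)$.

$(iii)$ We have $m_++m_-\ne0$, since otherwise $\psi_+=\psi_-$ would be an eigenfunction. Write $\hat f(z)=(c_1,c_2)^\top$ and insert the matrix in \eqref{3.2} into the right-hand side of \eqref{3.4}. The result solves $(\tau-z)u=f$ and equals
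\[
-\frac{c_1+m_+c_2}{m_++m_-}\,\psi_-\ \text{ near }a,\qquad
-\frac{c_1-m_-c_2}{m_++m_-}\,\psi_+\ \text{ near }b.
\]
It is therefore $R_zf$, and \eqref{3.2} follows from the uniqueness of $M(z)$.
\end{proof}

Thus $m$ is the function of \cite[Sect.\ 8]{EGNT}. The matrix of \cite[Sect.\ 10]{EGNT} is obtained from \eqref{3.2} by adding $1/2$ to both off-diagonal entries, which does not change $\im M$.

\section{The Spectral Measure and the Spectral Transformation}\label{s4}

The expansion will follow by comparing the jumps of the two sides of \eqref{3.1} across the real axis. Below, $D$ denotes an open disk with real center, and $I=D\cap\R$.

\begin{definition}\label{d4.1}
Let $G$ be analytic in $D\setminus\R$ and let $\nu$ be a finite complex Borel measure on $I$. We say that $G$ has the \emph{jump} $[G]=\nu$ in $D$ if
\[
G(z)-\int_I\frac{d\nu(\lambda)}{\lambda-z}
\]
extends analytically to $D$. Jumps of matrix functions are taken entrywise.
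\end{definition}

If $[G]=\nu$, then for $\lambda_1<\lambda_2$ in $I$,
\begin{equation}\label{4.1}
\nu((\lambda_1,\lambda_2])=\lim_{\delta\downarrow0}\lim_{\eps\downarrow0}\frac1{2\pi\I}
\int_{\lambda_1+\delta}^{\lambda_2+\delta}\big(G(\lambda+\I\eps)-G(\lambda-\I\eps)\big)\,d\lambda.
\end{equation}
For the Cauchy transform of $\nu$ this is the classical Stieltjes inversion formula (see \cite[Sect.\ 3.4]{Te09}), and a function analytic in $D$ contributes zero. Consequently, the jump is unique and linear in $G$, and the jumps of one function in two disks agree where the disks overlap. By the spectral theorem, $z\mapsto\spr{R_zf}{g}$ has the jump $E_{f,g}|_I$ in every disk $D$.

\begin{lemma}\label{l4.2}
If $[G]=\nu$ in $D$ and $F$ is analytic near $\ol D$, then $[FG]=F\nu$ in $D$.
\end{lemma}

\begin{proof}
The function
\[
F(z)\int_I\frac{d\nu(\lambda)}{\lambda-z}-\int_I\frac{F(\lambda)\,d\nu(\lambda)}{\lambda-z}
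=-\int_I\frac{F(\lambda)-F(z)}{\lambda-z}\,d\nu(\lambda)
\]
is analytic in $D$, because the last integrand is analytic in $z$ and bounded on $I\times D$.
\end{proof}

Let $\Omega$ be a nonnegative $d\times d$ matrix measure on the bounded Borel subsets of $\R$. Write $d\Omega=Q\,d\Otr$, where $\Otr=\tr\Omega$ and $Q\ge0$. As usual, $L^2(\R;d\Omega)$ is the space of $\C^d$-valued Borel functions with scalar product
\[
\spr uv_\Omega=\int_\R v^*\,d\Omega\,u=\int_\R v^*Qu\,d\Otr,
\]
modulo functions of norm zero. It is a Hilbert space: the map $u\mapsto Q^{1/2}u$ identifies it with the closed subspace of $L^2(\R;d\Otr;\C^d)$ of functions with values in $\ran Q(\lambda)$. Multiplication by $\lambda$, on its maximal domain, is denoted by $\Mid$. For $d=1$ we write $\mu=\Omega$, and the space is the ordinary $L^2(\R;d\mu)$.

\begin{theorem}\label{t4.3}
Assume Hypothesis \ref{h2.2}.

$(i)$ There is a unique nonnegative $d\times d$ matrix measure $\Omega$ such that
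\begin{equation}\label{4.2}
\Omega((\lambda_1,\lambda_2])=\lim_{\delta\downarrow0}\lim_{\eps\downarrow0}\frac1\pi
\int_{\lambda_1+\delta}^{\lambda_2+\delta}\im M(\lambda+\I\eps)\,d\lambda
\end{equation}
for all real $\lambda_1<\lambda_2$. It satisfies
\begin{equation}\label{4.3}
dE_{f,g}=\hat g^*\,d\Omega\,\hat f,\qquad f,g\in L^2_c.
\end{equation}

$(ii)$ The map $f\mapsto\hat f$ extends from $L^2_c$ to a unitary operator $\cF\colon L^2_r\to L^2(\R;d\Omega)$, and $S=\cF^*\Mid\cF$.

$(iii)$ For $f\in L^2_r$ and $u\in L^2(\R;d\Omega)$ one has, with convergence in norm,
\begin{equation}\label{4.4}
\begin{split}
\cF f(\lambda)&=\lim_{\alpha\downarrow a,\ \beta\uparrow b}\int_\alpha^\beta\Phi_\lambda(x)f(x)\,r(x)\,dx,\\
\cF^{-1}u(x)&=\lim_{N\to\infty}\int_{[-N,N)}\Phi_\lambda(x)^\top\,d\Omega(\lambda)\,u(\lambda).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
$(i)$ Every real number is the center of a disk $D$ on whose closure a matrix $H$ from Lemma \ref{l2.3}\,$(iii)$ is invertible. By \eqref{3.3} and Lemma \ref{l4.2}, $M$ has a jump in $D$, namely
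\[
[M]=(H^\top)^{-1}\big(E_{h_k,h_j}\big)_{j,k=1}^d\,H^{-1}\quad\text{on }I.
\]
This measure is nonnegative, since $H$ is real on $I$ and the middle factor assigns to a set $\Delta$ the Gram matrix of the vectors $E(\Delta)h_j$. These local jumps agree on overlaps, so they are the restrictions of one nonnegative measure $\Omega$.

As $M(\ol z)=M(z)^*$, formula \eqref{4.1} gives \eqref{4.2} when $[\lambda_1,\lambda_2]$ lies in one of the disks. The general case follows by subdivision, and \eqref{4.2} determines $\Omega$. Taking jumps in \eqref{3.1}, again by Lemma \ref{l4.2}, gives \eqref{4.3} on each $I$ and hence on $\R$.

$(ii)$ For $f,g\in L^2_c$ and Borel sets $\Delta,\Delta'\subseteq\R$, identity \eqref{4.3} shows that $\hat f,\hat g\in L^2(\R;d\Omega)$ and
\[
\spr{E(\Delta)f}{E(\Delta')g}=E_{f,g}(\Delta\cap\Delta')=\spr{\chi_\Delta\hat f}{\chi_{\Delta'}\hat g}_\Omega.
\]
Therefore $E(\Delta)f\mapsto\chi_\Delta\hat f$ defines a unitary map $\cF$ between the closed linear spans of these two families. The first span contains $L^2_c$, so it is $L^2_r$. The second is $L^2(\R;d\Omega)$. Indeed, if $u$ is orthogonal to all $\chi_\Delta\hat h_j$, then $H^\top Qu=0$ holds $\Otr$-a.e., and so $Qu=0$ holds $\Otr$-a.e.\ on $I$; these intervals cover $\R$.

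By its definition, $\cF$ satisfies $\cF E(\Delta)=\chi_\Delta\cF$ on the first family, and hence everywhere. Thus $\cF S\cF^*$ and $\Mid$ have the same spectral projections, so they are equal.

$(iii)$ If $u$ has bounded support and $f\in L^2_c$, Fubini's theorem gives
\[
\spr{\cF^{-1}u}{f}=\spr{u}{\hat f}_\Omega
=\int_a^b\bigg(\int_\R\Phi_\lambda(x)^\top\,d\Omega(\lambda)\,u(\lambda)\bigg)\ol{f(x)}\,r(x)\,dx.
\]
Hence $\cF^{-1}u$ is the inner integral. Now \eqref{4.4} follows by truncating $f$ and $u$ and using the continuity of $\cF$ and $\cF^{-1}$.
\end{proof}

\begin{remark}\label{r4.4}
For $d=2$, the proofs of Theorems \ref{t3.1}\,$(i)$ and \ref{t4.3} use only that $S$ is self-adjoint and extends $\tau$ on the compactly supported $u\in\Dt$ with $\tau u\in L^2_r$. They therefore apply verbatim to coupled boundary conditions.
\end{remark}

\section{Spectral Types and Spectral Multiplicity}\label{s5}

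The proof of the expansion theorem is complete, and we turn to its consequences. In each of the disks used above, $M(z)-\int_I(t-z)^{-1}d\Omega(t)$ is analytic and takes Hermitian values on $I$. Hence
\begin{equation}\label{5.1}
\im M(\lambda+\I\eps)=\int_I\frac{\eps\,d\Omega(t)}{(t-\lambda)^2+\eps^2}+O(\eps),\qquad\eps\downarrow0,
\end{equation}
locally uniformly for $\lambda\in I$.

In this section we also use three classical facts about the Cauchy transform $C(z)=\int(t-z)^{-1}d\nu(t)$ of a finite nonnegative measure $\nu$ (see \cite[Sect.\ 3.4]{Te09}). As $\eps\downarrow0$:
\begin{itemize}
\item $\eps\im C(\lambda+\I\eps)\to\nu(\{\lambda\})$ for every $\lambda\in\R$;
\item for Lebesgue-a.e.\ $\lambda$ there is a finite limit $C(\lambda+\I0)$, and its imaginary part is $\pi\,d\nu/d\lambda$;
\item $\im C(\lambda+\I\eps)\to\infty$ a.e.\ with respect to the singular part of $\nu$.
\end{itemize}
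The essential closure $\ol X^{\,ess}$ of $X\subseteq\R$ consists of the points all of whose neighborhoods meet $X$ in a set of positive Lebesgue measure. The next deduction is the usual one (cf.\ \cite[Corollary 3.5]{KST12}).

\begin{corollary}\label{c5.1}
Put $w(\lambda)=\limsup_{\eps\downarrow0}\im\tr M(\lambda+\I\eps)$. Then
\begin{gather*}
\sigma(S)=\supp\Otr=\ol{\{w>0\}},\qquad \sigma_{ac}(S)=\ol{\{0<w<\infty\}}^{\,ess},\\
\sigma_p(S)=\Big\{\lambda\in\R\,\Big|\,\lim_{\eps\downarrow0}\eps\im\tr M(\lambda+\I\eps)>0\Big\}.
\end{gather*}
The set $\{w=\infty\}$ carries the singular part of $S$ and has Lebesgue measure zero, so it is a minimal support of that part. In the scalar case, $\mu(\{\lambda\})=\|\phi_\lambda\|^{-2}$ for each eigenvalue $\lambda$.
\end{corollary}

\begin{proof}
By Theorem \ref{t4.3}, $E$ and $\Otr$ have the same null sets. Take the trace in \eqref{5.1} and apply the three facts above. This identifies the atoms of $\Otr$, its density $w/\pi$, and a support of its singular part. In particular, $w>0$ holds $\Otr$-a.e., while \eqref{5.1} gives $w=0$ off $\supp\Otr$. This proves all assertions but the last. For that one, \eqref{4.4} gives $\cF^{-1}\chi_{\{\lambda\}}=\mu(\{\lambda\})\phi_\lambda$, and it suffices to compare norms.
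\end{proof}

Now let $d=2$, and let $\theta_z,\phi_z$ have real initial values, independent of $z$, at some $x_0\in(a,b)$. As in \cite[Sect.\ 10]{EGNT}, let $S_-$ and $S_+$ be the self-adjoint realizations on $(a,x_0)$ and $(x_0,b)$ with the boundary condition of $S$ at the outer endpoint and the condition $W(u,\phi_z)(x_0)=0$ at $x_0$. The scalar case applies to $S_+$. It also applies to $S_-$, after the reflection $x\mapsto-x$ and a change of sign of $\phi_z$. This yields functions $m_\pm$ for which \eqref{3.2} holds on $\C\setminus\R$, and the sets
\[
\Sigma_\pm=\{\lambda\in\R\mid0<\im m_\pm(\lambda+\I0)<\infty\}
\]
are minimal supports of the absolutely continuous parts of $S_\pm$.

The following result goes back to Kac \cite{Ka63}; other proofs are due to Gilbert \cite{Gi98} and Simon \cite{Si05}. It is \cite[Theorem 10.7]{EGNT}, where, as in the proof given there, the absolutely continuous spectra are to be understood as minimal supports. We use the same determinant identity, but apply it to a Poisson integral. This avoids computing $Q$ from boundary values on the singular spectrum.

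\begin{theorem}\label{t5.2}
The singular part of $S$ has multiplicity one. The absolutely continuous part is carried by $\Sigma_+\cup\Sigma_-$. Up to Lebesgue null sets, it has multiplicity two on $\Sigma_+\cap\Sigma_-$ and multiplicity one on the rest of $\Sigma_+\cup\Sigma_-$.
\end{theorem}

\begin{proof}
By Theorem \ref{t4.3} and the description of $L^2(\R;d\Omega)$ preceding it, the multiplicity function of $S$ is $\rank Q(\lambda)$. It is at least one, because $\tr Q=1$. With $v_\pm=(1,\pm m_\pm)^\top$, formula \eqref{3.2} gives, entry by entry,
\begin{equation}\label{5.2}
\im M=\frac{(\im m_+)\,v_-v_-^*+(\im m_-)\,v_+v_+^*}{|m_++m_-|^2}.
\end{equation}
Since $\det(v_-,v_+)=m_++m_-$, it follows that
\[
\det(\im M)=\frac{\im m_+\,\im m_-}{|m_++m_-|^2}\le\frac14.
\]
So the smaller eigenvalue of $\im M$ is at most $1/2$. If $\varrho(t)\ge0$ is the smaller eigenvalue of $Q(t)$, then \eqref{5.1} yields
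\[
\int_I\frac{\eps\,\varrho(t)\,d\Otr(t)}{(t-\lambda)^2+\eps^2}\le\frac12+O(\eps),
\]
locally uniformly for $\lambda\in I$. Stieltjes inversion gives $\varrho\,d\Otr\le d\lambda/(2\pi)$. Hence $\varrho=0$, that is, $\rank Q=1$, a.e.\ with respect to the singular part of $\Otr$.

For Lebesgue-a.e.\ $\lambda$, the functions $M$ and $m_\pm$ have finite boundary values, $\im m_\pm(\lambda+\I0)\ge0$, and $\im M(\lambda+\I0)=\pi Q(\lambda)\,d\Otr/d\lambda$. At such a point $m_++m_-=-1/M_{1,1}$ has a nonzero limit. Thus \eqref{5.2} persists on the boundary, with linearly independent vectors $v_\pm$. The rank of $\im M(\lambda+\I0)$ is therefore the number of signs for which $\lambda\in\Sigma_\pm$. This proves the remaining assertions.
\end{proof}

\end{document}
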